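# A short uniform proof of algebraic completeness for hybrid logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conradie and Robinson proved that every axiomatic extension of basic hybrid logic, with or without satisfaction operators, is complete for its hybrid algebras. With the non-orthodox rules added, it is complete for its permeated hybrid algebras. We give one elementary, self-contained proof of all four statements. The countermodel is an explicit quotient of the Lindenbaum algebra, or a product of two such quotients. The proof uses no canonical extensions, Sahlqvist theory, adjoints, frames or duality.

## 1. Known results and what is new

The theorem proved here consists of Theorems 3.1, 3.7, 3.14 and 3.19 of Conradie and Robinson [3]. I know of two earlier routes to it.

* Ten Cate [2] proved strong completeness for descriptive and strongly descriptive two-sorted general frames. He uses modal completeness for descriptive frames, Sahlqvist theory and generated subframes, and a Henkin construction for the non-orthodox rules. The algebraic theorem follows by duality.
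* Conradie and Robinson [3] embed the Lindenbaum algebra in its canonical extension and transfer the hybrid axioms by Sahlqvist canonicity. They then relativize to an infinite join built from the left adjoint of $\Box$. They give four proofs, supported by seventeen lemmas and three propositions on products. They quote the existence of witnessed maximal consistent sets from [1, 2].

Both routes show that a nominal is an atom or zero by passing to a structure with points and showing that at most one point lies in the nominal. This is what the representation theory and the canonicity theorem are needed for.

**What is new is a proof that omits this passage.** Fix an ultrafilter $U$ of the Lindenbaum algebra, and declare an element to be zero if no string of modal operators carries it into $U$. This has three consequences.

1. The axiom (Nom) says directly that a nominal cannot be split into two nonzero parts.
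2. Satisfaction operators need no separate construction. They are simply allowed in the strings.
3. Of the two permeation conditions, one is read off from the Henkin witnesses, and the other follows from it by a short closure argument.

The completeness proof for all four logics consists of two lemmas and a final product step (Section 3). It includes the construction of the witnesses. It assumes only the Lindenbaum algebra of a normal modal logic, quotients of Boolean algebras by ideals, and the extension of proper filters to ultrafilters.

Several ingredients are inherited. The plan of treating nominals as constants, keeping what is visible from one point, and adding a second component for vanishing nominals comes from [2, 3]. Condition (3) below corresponds to Venema's notion of a topo-root [7]. The witness construction is that of Henkin and Hasenjaeger [6, 5]; for Henkin constructions in hybrid logic see [4] and [1, §7.3].

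## 2. The theorem

### Logics

Formulas are built from countably infinite sets of variables $p,q,\dots$ and nominals $i,j,k,\dots$ using $\bot,\neg,\wedge,\Diamond$ and, optionally, the operators $@_i$. Put $\Box=\neg\Diamond\neg$. A *sorted substitution* replaces variables by formulas and nominals by nominals.

We use the calculi of [3]. Each contains a given set $\Sigma$ of formulas, the tautologies, $\Box(p\to q)\to(\Box p\to\Box q)$ and $\Diamond p\leftrightarrow\neg\Box\neg p$. Each is closed under modus ponens, sorted substitution and necessitation for $\Box$.

The logic $\mathbf H\oplus\Sigma$, in the language without $@$, also has:

* (Nom) $\Diamond^n(i\wedge p)\to\Box^m(i\to p)$ for all $n,m\ge0$;
* (NameLite) from $\neg i$ infer $\bot$.

The logic $\mathbf H(@)\oplus\Sigma$ has instead necessitation for each $@_i$ and:

* (K$_@$) $@_i(p\to q)\to(@_ip\to @_iq)$;
* (Selfdual) $\neg @_ip\leftrightarrow @_i\neg p$;
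* (Intro) $i\wedge p\to @_ip$;
* (Ref) $@_ii$;
* (Agree) $@_j@_ip\to @_ip$;
* (Back) $\Diamond @_ip\to @_ip$.

The two *plus logics* have further rules, in which $j\neq i$ and $j$ does not occur in $\psi$ or $\chi$. The logic $\mathbf H^+\oplus\Sigma$ adds to the calculus of $\mathbf H\oplus\Sigma$:

* (Name) from $j\to\chi$ infer $\chi$;
* (Paste) from $\Diamond^n(i\wedge\Diamond(j\wedge\psi))\to\chi$ infer $\Diamond^n(i\wedge\Diamond\psi)\to\chi$.

The logic $\mathbf H^+(@)\oplus\Sigma$ adds to the calculus of $\mathbf H(@)\oplus\Sigma$:

* (Name$_@$) from $@_j\chi$ infer $\chi$;
* (BG$_@$) from $@_i\Diamond j\wedge @_j\psi\to\chi$ infer $@_i\Diamond\psi\to\chi$.

### Algebras

A *modal algebra* is a Boolean algebra $A$ with an operation $\Diamond$ preserving $0$ and $\vee$. Let $X$ be a nonempty subset of $A$. An *assignment* in $(A,X)$ sends variables into $A$ and nominals into $X$, and is extended homomorphically to formulas. A formula is *valid* if every assignment gives it the value $1$.

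The pair $(A,X)$ is a *hybrid algebra* if $X$ consists of atoms. A hybrid algebra is *permeated* if:

* **(P1)** every nonzero $a\in A$ lies above some $x\in X$;
* **(P2)** if $x\in X$ and $x\le\Diamond a$, then some $y\in X$ satisfies $y\le a$ and $x\le\Diamond y$.

In a hybrid algebra, $@$ is interpreted by

$$
@_xa=\begin{cases}1&\text{if }x\le a,\\0&\text{otherwise,}\end{cases}\qquad x\in X,\ a\in A. \tag{1}
$$

In [3], a *hybrid $@$-algebra* is defined as a hybrid algebra with an operation $@:X\times A\to A$ satisfying the six $@$-axioms. As observed there, this is equivalent to (1). Here is a proof.

Formula (1) makes $@_x$ a Boolean homomorphism onto $\{0,1\}$, and the six axioms follow at once. Conversely, the axioms give $@_x\neg x=0$, hence $@_x0=@_x@_x\neg x\le @_x\neg x=0$ and $@_x1=1$. If $x\le a$, then (K$_@$) and (Ref) give $1=@_x(x\to a)\le @_xa$. Otherwise $x\le\neg a$, so $@_xa=\neg @_x\neg a=0$.

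We therefore speak only of hybrid algebras.

> **Theorem** (Conradie–Robinson). Let $\Sigma$ be any set of formulas of the relevant language.
>
> 1. A formula belongs to $\mathbf H\oplus\Sigma$, respectively $\mathbf H(@)\oplus\Sigma$, if and only if it is valid in every hybrid algebra validating $\Sigma$.
> 2. A formula belongs to $\mathbf H^+\oplus\Sigma$, respectively $\mathbf H^+(@)\oplus\Sigma$, if and only if it is valid in every permeated hybrid algebra validating $\Sigma$.

### Soundness

The modal axioms and rules are sound in every modal algebra. Sorted substitution is sound because its composite with an assignment is an assignment. The $@$-axioms and $@$-necessitation are sound by (1). For (Nom), an atom $x$ and an element $a$ satisfy either $x\wedge a=0$ or $x\le a$, so the antecedent is $0$ or the consequent is $1$. The premise of (NameLite) is never valid.

Now let the algebra be permeated and let $v$ be an assignment. If $v(\chi)\neq1$, use (P1) to reassign $j$ to a member of $X$ below $\neg v(\chi)$. This refutes the premise of (Name) or (Name$_@$).

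For (Paste) and (BG$_@$), suppose the premise is valid, and put $x=v(i)$ and $a=v(\psi)$. If $x\not\le\Diamond a$, the antecedent of the conclusion has value $0$. Otherwise reassign $j$ to the atom $y$ given by (P2). Then

$$
x\wedge\Diamond(y\wedge a)=x=x\wedge\Diamond a,\qquad @_x\Diamond y\wedge @_ya=1=@_x\Diamond a .
$$

So the value of the conclusion under $v$ equals the new value of the premise, which is $1$.

## 3. Completeness

Let $\Lambda$ be any of the four logics, and write $\vdash\psi$ for $\psi\in\Lambda$. Let $L$ be its Lindenbaum algebra, that is, the formulas modulo provable equivalence. We write a formula for its class, so $\psi=1$ in $L$ exactly when $\vdash\psi$.

The *operators* of $L$ are $\Diamond$ and, if present, all the $@_i$. Each $@_i$ is a Boolean endomorphism: it preserves $1$ and $\wedge$ by necessitation and (K$_@$), and it preserves $\neg$ by (Selfdual).

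Let $\Pi$ be the set of finite composites of operators, including the identity. Every member of $\Pi$ preserves $0$ and $\vee$, and so is monotone. For every nominal $i$ and every $a\in L$,

$$
\pi(i\wedge a)\wedge\rho(i\wedge\neg a)=0\qquad\text{for all }\pi,\rho\in\Pi. \tag{2}
$$

Without $@$, this is (Nom). With $@$, we have $\pi(i\wedge a)\le\pi(@_ia)\le @_ia$, by (Intro) followed by repeated use of (Back) and (Agree). Likewise $\rho(i\wedge\neg a)\le @_i\neg a=\neg @_ia$, and (2) follows.

### 3.1 The quotient at an ultrafilter

For an ultrafilter $U$ of $L$, put

$$
I=\{a\in L:\ \pi a\notin U\text{ for all }\pi\in\Pi\}.
$$

This is an ideal, because $L\setminus U$ is an ideal and each $\pi$ preserves $0$ and $\vee$. It is closed under each operator $f$, because $\pi f\in\Pi$.

The operators therefore descend to $A=L/I$. Indeed, if $a\vee c=b\vee c$ with $c\in I$, then $fa\vee fc=fb\vee fc$ with $fc\in I$. The quotient map $h:L\to A$ satisfies

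$$
h(a)\neq0\iff\pi a\in U\text{ for some }\pi\in\Pi. \tag{3}
$$

In particular, $h(a)\ne0$ for all $a\in U$, and $0\neq1$ in $A$.

Put $S=\{h(i):i\text{ a nominal}\}$ and $S^\circ=S\setminus\{0\}$. We call $(A,S)$ the *quotient at $U$*.

**Lemma 1.**

* (a) Every element of $S^\circ$ is an atom.
* (b) If the language has $@$, then $0\notin S$, and the operator induced by $@_i$ on $A$ is the map $@_{h(i)}$ of (1).
* (c) The map $\psi\mapsto h(\psi)$ is an assignment in $(A,S)$, and $(A,S)$ validates $\Sigma$.

*Proof.* (a) If $h(i\wedge a)$ and $h(i\wedge\neg a)$ were both nonzero, then by (3) the ultrafilter $U$ would contain some $\pi(i\wedge a)$ and some $\rho(i\wedge\neg a)$. This contradicts (2). Since $h$ is onto, $h(i)$ is zero or an atom.

(b) The induced operator is a Boolean endomorphism of $A$, and it sends $h(i)$ to $1$ by (Ref). So $h(i)$ is nonzero, and hence an atom. The endomorphism sends the elements above this atom to $1$. It sends their complements, which are all the other elements, to $0$.

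(c) The first claim holds because $h$ is a homomorphism, using (b) for $@$. Let $v$ be any assignment in $(A,S)$. Since $h$ maps the formulas onto $A$ and the nominals onto $S$, there is a sorted substitution $\sigma$ with $v(p)=h(\sigma p)$ and $v(i)=h(\sigma i)$ for all $p$ and $i$. By induction, $v(\psi)=h(\sigma\psi)$ for every formula $\psi$. If $\psi\in\Sigma$, then $\vdash\sigma\psi$, so $v(\psi)=1$. ∎

### 3.2 Permeation

**Lemma 2.** If $\Lambda$ is a plus logic and $\nvdash\varphi$, there is an ultrafilter $U\ni\neg\varphi$ for which $(A,S^\circ)$ is a permeated hybrid algebra.

*Proof.* **Choice of $U$.** Consider the following countably many pairs $(\alpha,\beta)$, where $n$, $i$ and $\psi$ are arbitrary.

| language | $\alpha$ | $\beta(j)$ |
|---|---|---|
| either | $\top$ | $j$ |
| without $@$ | $\Diamond^n(i\wedge\Diamond\psi)$ | $\Diamond^n(i\wedge\Diamond(j\wedge\psi))$ |
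| with $@$ | $@_i\Diamond\psi$ | $@_i\Diamond j\wedge @_j\psi$ |

For each pair, the extra rules say that if $j$ occurs in neither $\alpha$ nor $\chi$, then

$$
\vdash\beta(j)\to\chi\quad\text{implies}\quad\vdash\alpha\to\chi. \tag{4}
$$

(For the first row with $@$, note that $\vdash j\to\chi$ gives $\vdash @_j\chi$ by necessitation, (K$_@$) and (Ref).)

Enumerate the pairs as $(\alpha_m,\beta_m)$, $m\ge 0$, and put

$$
\gamma_0=\neg\varphi,\qquad\gamma_{m+1}=\gamma_m\wedge(\alpha_m\to\beta_m(j_m)),
$$

where $j_m$ occurs in neither $\gamma_m$ nor $\alpha_m$. If $\vdash\neg\gamma_{m+1}$, then $\vdash\neg\alpha_m\to\neg\gamma_m$ and $\vdash\beta_m(j_m)\to\neg\gamma_m$. By (4), the latter gives $\vdash\alpha_m\to\neg\gamma_m$, so $\vdash\neg\gamma_m$.

Since $\gamma_0\ne0$, the $\gamma_m$ thus form a descending chain of nonzero elements of $L$. Let $U$ be an ultrafilter containing them all. Whenever $U$ contains an $\alpha$ from the table, it contains a corresponding $\beta(j)$. In particular $U$ contains a nominal $k$. So $h(k)\in S^\circ$, and $(A,S^\circ)$ is a hybrid algebra by Lemma 1(a).

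**(P2).** Suppose $x=h(i)\neq0$, $a=h(\psi)$ and $x\le\Diamond a$.

Without $@$, we have $h(i\wedge\Diamond\psi)\neq0$, so by (3) some $\Diamond^n(i\wedge\Diamond\psi)$ lies in $U$. Hence so does a corresponding $\beta(j)$. Put $y=h(j)$. Then (3) gives $x\wedge\Diamond(y\wedge a)\neq0$. Thus $y\wedge a\neq0$ and $x\wedge\Diamond y\neq0$. By Lemma 1(a), $y$ is an atom below $a$, and $x\le\Diamond y$.

With $@$, Lemma 1(b) gives $h(\neg @_i\Diamond\psi)=0$, so $@_i\Diamond\psi$ lies in $U$. Hence so does a corresponding $\beta(j)$. For $y=h(j)$ we get $@_x\Diamond y\wedge @_ya\neq0$, which says that $x\le\Diamond y$ and $y\le a$.

**(P1).** Let $N$ be the set of elements of $A$ that lie above no member of $S^\circ$. By (P2), $N$ is closed under $\Diamond$. By Lemma 1(b), each $@_i$ sends $N$ to $0\in N$.

Suppose $h(b)\in N$. For every $\pi\in\Pi$ we then have $h(\pi b)\in N$, and so $h(k\wedge\pi b)=0$, because $h(k)$ is an atom in $S^\circ$. Hence $k\wedge\pi b\notin U$. Since $k\in U$, this means $\pi b\notin U$. By (3), $h(b)=0$. So $N=\{0\}$, which is (P1). ∎

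### 3.3 Proof of completeness

Suppose $\nvdash\varphi$. Take an ultrafilter $U\ni\neg\varphi$, chosen by Lemma 2 if $\Lambda$ is a plus logic. The quotient $(A,S)$ at $U$ validates $\Sigma$. The assignment $h$ refutes $\varphi$, since $h(\neg\varphi)\ne0$. If $0\notin S$, then $(A,S)$ is the required hybrid algebra. By Lemma 1(b), this settles both logics with $@$.

Suppose then that $0\in S$. Choose a second quotient $(B,T)$ with $T^\circ\neq\varnothing$, taking $(B,T)=(A,S)$ if $S^\circ\ne\varnothing$. Such a quotient always exists. Indeed, $\Lambda$ is consistent, so by (NameLite) any nominal is nonzero in $L$, and we can take the quotient at an ultrafilter containing it. Put

$$
X=(S^\circ\times\{0\})\cup(\{0\}\times T^\circ).
$$

This is a nonempty set of atoms of $A\times B$, so $(A\times B,X)$ is a hybrid algebra.

*It validates $\Sigma$.* We have $X\subseteq S\times T$, because $0\in S$, and $0\in T$ whenever $S^\circ\neq\varnothing$. So the two coordinates of any assignment are assignments in $(A,S)$ and $(B,T)$, and Lemma 1(c) applies to each.

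*It refutes $\varphi$.* The first projection maps $X$ onto $S$, because $T^\circ\ne\varnothing$. So some assignment has first coordinate $h$, and this assignment refutes $\varphi$.

*It is permeated if $\Lambda$ is a plus logic.* In that case $(A,S^\circ)$ is permeated and $(B,T)=(A,S)$. If $a\neq0$, then $(a,b)$ lies above some $(x,0)\in X$, by (P1) in $A$. If $(x,0)\in X$ and $(x,0)\le\Diamond(a,b)$, then (P2) in $A$ gives $(y,0)\in X$ with $(y,0)\le(a,b)$ and $(x,0)\le\Diamond(y,0)$. The second coordinate is symmetric.

This proves the Theorem. ∎

## 4. Strong completeness

The same proof handles infinite sets of formulas, as ten Cate's does. Call $\Gamma$ *consistent* if $\nvdash\neg\delta$ for every finite conjunction $\delta$ of its members.

**Corollary.** If $\Gamma$ is consistent, there are a countable hybrid algebra validating $\Sigma$, permeated if $\Lambda$ is a plus logic, and an assignment sending all members of $\Gamma$ into one ultrafilter of that algebra.

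*Proof.* Rename the nominals by an injection $\tau$ that omits infinitely many of them. The set $\tau\Gamma$ is consistent, because $\tau$ has a left inverse that is a sorted substitution. If an assignment $v$ works for $\tau\Gamma$, then $v\circ\tau$ works for $\Gamma$. So we may assume that infinitely many nominals do not occur in $\Gamma$.

If $\Lambda$ is not a plus logic, take any ultrafilter $U\supseteq\Gamma$. Otherwise run the proof of Lemma 2 with $\gamma_0=\top$, choosing each $j_m$ to be absent from $\Gamma$ as well. The same induction shows that $\delta\wedge\gamma_m\neq0$ for every $m$ and every finite conjunction $\delta$ from $\Gamma$. So again we can take $U\supseteq\Gamma$.

Now $h(\delta)\neq0$ for every such $\delta$. The assignment of Section 3.3 either is $h$ or has first coordinate $h$, so its values on $\Gamma$ generate a proper filter. The algebra is countable because $L$ is. ∎
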